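\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\operatorname{\mathsf{P}}}
\newcommand{\E}{\operatorname{\mathsf{E}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Exact re-centering constants on a given probability space\\ and for random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The best constant in the inequality $\E|X-\E X|^p\le C\E|X|^p$ is determined for each probability space and each $p\in(1,\infty)$. It is given by two-valued random variables together with at most four explicit three-set partitions, and the latter cannot always be omitted. The case of equally likely outcomes proves a conjecture of Lewicki and Skrzypek. It is also shown that the universal constant of Franchetti, M\'ori and Pinelis remains valid for the Schatten $p$-norm of random matrices of any size, and the extremal matrices are described. Applications concern minimal projections, off-diagonal parts of matrices, and concentration of measure.
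\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

Many moment inequalities apply only to centered random variables (r.v.'s), so one needs to know how much a moment can grow when the mean is subtracted. Let $f\colon\R\to[0,\infty)$ be a Borel function that vanishes at $0$ and nowhere else. Pinelis \cite{pin} proved that the smallest constant for which $\E f(X-\E X)\le c_f\E f(X)$ holds for every integrable real r.v.\ $X$ is
\begin{equation}\label{eq:cf}
c_f=\sup_{a,b>0,\ t\in\R}\frac{af(b)+bf(-a)}{af(b-t)+bf(-a-t)}.
\end{equation}
He also gave a detailed study of the best constant $C_p$ in
\begin{equation}\label{eq:p}
\E|X-\E X|^p\le C_p\E|X|^p .
\end{equation}
The value of $C_p$ appears earlier in the work of Franchetti \cite{fra} and M\'ori \cite{mori}. Shargorodsky and Sharia \cite{ss} extended \eqref{eq:p} to conditional expectations.

We improve these results in two ways. First, the probability space is often prescribed, as it is for a sample of $n$ numbers, and then $C_p$ may be far from optimal. Theorem~\ref{th:space} gives the best constant on every probability space. For three equally likely outcomes and $p=3$, the constant is $1.079\dots$, against $C_3=1.315\dots$. For a fixed number $n\ge3$ of such outcomes and $p\to\infty$, it is of order $(2-2/n)^p$, whereas $C_p$ is of order $2^p/\sqrt p$. The constant for $n$ equally likely outcomes was known for $n\le4$ \cite{skr} and for all sufficiently large $n$ \cite{ls}. Lewicki and Skrzypek \cite{ls} conjectured its value for all $n$; see the account in \cite[Section~1]{ss}. To our knowledge the conjecture has remained open. It is part (i) of Corollary~\ref{cor:n} below.

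Second, $X$ need not be a scalar. By Theorem~\ref{th:matrix}, inequality \eqref{eq:p} holds for random matrices with the same constant, and so does the inequality with $c_f$ whenever $f''$ is convex. In Section~\ref{appl} this yields the sharp dimension-free constant in a problem of Bhatia, Choi and Davis \cite{bcd}.

\section{Summary and discussion}\label{summary}

Throughout, $p\in(1,\infty)$ and $r:=p-1$. For $b\in[0,1]$ put
\begin{equation*}
R(p,b):=\big(b^r+(1-b)^r\big)\big(b^{1/r}+(1-b)^{1/r}\big)^r,
\qquad
\xi_b:=\frac{b^{1/r}}{b^{1/r}+(1-b)^{1/r}} .
\end{equation*}
Then $R(p,b)=R(p,1-b)$ and $R(p,0)=R(p,\frac12)=R(2,b)=1$. We use the following facts from \cite[Proposition~2.2, Theorem~2.3 and its proof]{pin}.
\begin{enumerate}[(F1)]
\item Let $\P(A)=b\in(0,1)$. Among nonzero r.v.'s that are constant on $A$ and on its complement, the maximum of $\E|X-\E X|^p/\E|X|^p$ is $R(p,b)$. It is attained at $X=\xi_b-\one_A$.
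\item For $p\ne2$ there is $b_p\in(0,\frac12)$ such that $R(p,\cdot)$ strictly increases on $[0,b_p]$ and strictly decreases on $[b_p,\frac12]$, and $C_p=R(p,b_p)$. A r.v.\ with $\E|X|^p<\infty$ gives equality in \eqref{eq:p} exactly when it is distributed as a multiple of $\xi_{b_p}-\one_A$ with $\P(A)=b_p$.
\end{enumerate}

Let $\Omega=(\Omega,\mathcal F,\P)$ be a probability space. We always assume that some event has probability in $(0,1)$. Define
\begin{equation*}
C_p(\Omega):=\sup_{0\ne X\in L^p(\Omega)}\frac{\E|X-\E X|^p}{\E|X|^p},
\qquad
R_p(\Omega):=\sup_{A\in\mathcal F}R\big(p,\P(A)\big),
\end{equation*}
where $X$ is real-valued. By (F1), $1\le R_p(\Omega)\le C_p(\Omega)\le C_p$.

Let $\pi_1\ge\pi_2\ge\cdots$ be the masses of the atoms of $\Omega$, followed by zeros if there are finitely many atoms or none. Put $\tau_j:=1-\pi_1-\dots-\pi_j$ and
\begin{equation*}
J:=\big\{j\ge2\colon\ \pi_j>\tfrac1{20}\ \text{ and }\ 0<\tau_j<\pi_j\big\}.
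\end{equation*}
For $j\in J$, let $\Omega_j$ be the three-point space with masses $\pi_1+\dots+\pi_{j-1}$, $\pi_j$ and $\tau_j$.

\begin{theorem}\label{th:space}\
\begin{enumerate}[(i)]
\item The set $J$ has at most four elements, and
\begin{equation}\label{eq:main}
C_p(\Omega)=\max\Big(\{R_p(\Omega)\}\cup\{C_p(\Omega_j)\colon j\in J\}\Big).
\end{equation}
In particular,
\begin{equation}\label{eq:two}
C_p(\Omega)=\sup_{A\in\mathcal F}R\big(p,\P(A)\big)
\end{equation}
whenever $J$ is empty, as it is if at most one atom has mass greater than $\frac1{20}$.
\item For every $p\ne2$ there is a three-point space on which \eqref{eq:two} fails.
\end{enumerate}
\end{theorem}

The proofs are collected in Section~\ref{proofs}.

The set $J$ does not depend on $p$. By homogeneity, each term $C_p(\Omega_j)$ is a maximum over two real parameters; we do not have a closed form for it. The threshold $\frac1{20}$ has not been optimized.

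\begin{corollary}\label{cor:n}
Let $p\ne2$.
\begin{enumerate}[(i)]
\item For every $n\ge2$, the best constant in the inequality
\[
\sum_{i=1}^n\Big|x_i-\frac{x_1+\dots+x_n}n\Big|^p\le C_{p,n}\sum_{i=1}^n|x_i|^p,\qquad x\in\R^n,
\]
is
\[
C_{p,n}=\max_{0\le k\le n}R\Big(p,\frac kn\Big)
=\max\Big\{R\Big(p,\frac{\lfloor nb_p\rfloor}n\Big),\,R\Big(p,\frac{\lceil nb_p\rceil}n\Big)\Big\}.
\]
\item Let $\beta\in(0,\frac12]$. Over all r.v.'s that take each of their values with probability at least $\beta$, the best constant in \eqref{eq:p} is $R\big(p,\max\{\beta,b_p\}\big)$.
\end{enumerate}
\end{corollary}

We turn to matrices. Write $\|A\|_p:=\big(\tr(A^*A)^{p/2}\big)^{1/p}$ for the Schatten norm.

\begin{theorem}\label{th:matrix}
Let $X$ be a random complex $d\times d$ matrix with a finite mean.
\begin{enumerate}[(i)]
\item One has
\begin{equation}\label{eq:matrix}
\E\|X-\E X\|_p^p\le C_p\E\|X\|_p^p .
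\end{equation}
\item Let $p\ne2$ and $\E\|X\|_p^p<\infty$. Equality holds in \eqref{eq:matrix} if and only if $X=(\xi_{b_p}I-Q)B$ almost surely, where $B$ is a nonrandom matrix and $Q$ is a random orthogonal projection that commutes with $BB^*$ and satisfies $(\E Q)B=b_pB$.
\item Let $f$ be as in Section~\ref{intro}, and suppose that $f\in C^2(\R)$ and $f''$ is convex. If $X$ is Hermitian, then
\[
\E\tr f(X-\E X)\le c_f\E\tr f(X).
\]
\end{enumerate}
The constants in (i) and (iii) are the best possible for every $d$.
\end{theorem}

Interpolation between $p=1,2,\infty$ gives \eqref{eq:matrix} only with the constant $2^{|p-2|}$. The proofs in \cite{mori,pin} decompose a centered law into centered two-point laws, which is in general impossible in dimensions above one. We pass instead to a pointwise inequality with a linear correction term. This inequality is carried over to matrices by a theorem of Hein\"avaara \cite{hei} in part (i), and by a recent trace inequality of Kumar and Meka \cite{km} in part (iii). Those two results do the noncommutative work, and the principle of transferring inequalities for two matrices in this way is also due to their authors. Other Schatten-norm inequalities with a linear term are combined with conditional expectations in \cite{xz}.

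\begin{remark}\label{rem}
One cannot replace $C_p$ by $C_p(\Omega)$ in \eqref{eq:matrix}. Let $j$ be uniform on $\{1,\dots,13\}$, and let $Q$ be the orthogonal projection of $\mathbb C^{12}$ onto the span of $(e^{2\pi ijk/13})_{k=1}^{12}$. Then $\E Q=\frac1{12}I$. For $p=3$, the matrix $X=\xi_{1/12}I-Q$ gives the ratio $R(3,\frac1{12})=1.3155\dots$, whereas $C_{3,13}=R(3,\frac1{13})=1.3152\dots$. We do not know the best matrix constant on a general finite space.
\end{remark}

\section{Applications: minimal projections, off-diagonal parts, and concentration}\label{appl}

The conjecture in \cite{ls} arose in the study of projections of $\ell_p^n$ onto the hyperplane $H:=\{x\colon x_1+\dots+x_n=0\}$. Averaging any such projection over the permutations of the coordinates gives the centering operator and does not increase the norm. Hence, by Corollary~\ref{cor:n}, the least norm of a projection onto $H$ is $\max_kR(p,k/n)^{1/p}$ for every $n\ge2$.

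Bhatia, Choi and Davis \cite{bcd} asked how much the norm of a matrix can grow when its diagonal is replaced by zeros. For the Schatten norms, their upper and lower bounds agree only when $p$ is $1$, $2$ or $\infty$. Let $O_{p,d}$ be the best constant in $\|A-\diag A\|_p^p\le O_{p,d}\|A\|_p^p$ over complex $d\times d$ matrices $A$.

\begin{corollary}\label{cor:off}
Let $\Pi$ be a linear projection on the space of $d\times d$ matrices that does not increase $\|\cdot\|_p$. Then $\|A-\Pi A\|_p^p\le C_p\|A\|_p^p$ for all $A$. Moreover,
\[
\max_{1\le k\le m\le d}R(p,k/m)\le O_{p,d}\le C_p\qquad(d\ge2).
\]
Thus $O_{p,d}=C_p-O(d^{-2})$ for fixed $p$, and $\sup_dO_{p,d}=C_p$.
\end{corollary}

The exact value of $O_{p,d}$ for a given $d$ remains open in general.

Theorem~\ref{th:space} also sharpens the Rosenthal-type bound in \cite[Corollary~3.1]{pin}. Let $p\ge2$, and let $c_1(p)$ and $c_2(p)$ be positive constants such that
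\begin{equation}\label{eq:ros}
\E\Big|\sum_1^n\Delta_i\Big|^p\le c_1(p)\sum_1^n\E|\Delta_i|^p
+c_2(p)\Big(\sum_1^n\|\E_{i-1}\Delta_i^2\|_\infty\Big)^{p/2}
\end{equation}
for all real martingale difference sequences $(\Delta_i)$. Let $X_1,\dots,X_n$ be independent nondegenerate r.v.'s with values in spaces $\X_1,\dots,\X_n$, and equip $\X_i$ with the law of $X_i$. Let $Y=h(X_1,\dots,X_n)$ be integrable. Suppose that changing the $i$th argument of $h$ from $u$ to $v$ changes its value by at most $\rho_i(u,v)$, where $\rho_i$ is measurable.

\begin{corollary}\label{cor:conc}
For any $x_i,y_i\in\X_i$,
\[
\E|Y-\E Y|^p\le c_1(p)\sum_1^nC_p(\X_i)\E\rho_i(X_i,x_i)^p
+c_2(p)\Big(\sum_1^n\E\rho_i(X_i,y_i)^2\Big)^{p/2},
\]
with $C_p(\X_i)$ given by \eqref{eq:main}.
\end{corollary}

\section{Proofs}\label{proofs}

Put $\ga:=p-2$ and $\phi(x):=|x|^r\operatorname{sign}x$.

\begin{proof}[Proof of Theorem~\ref{th:space}]
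The case $p=2$ is trivial, apart from the bound on the size of $J$, which does not involve $p$. The operator $X\mapsto X-\E X$ is its own adjoint, so $C_p(\Omega)^{1/p}=C_q(\Omega)^{1/q}$ when $\frac1p+\frac1q=1$. By (F1), $R_p(\Omega)$ satisfies the same relation. We may therefore assume that $p>2$, that is, $\ga>0$.

\medskip\noindent\textbf{(i)}\quad
In Steps 1--4 we suppose that $\Omega$ consists of finitely many points of positive mass and that
\[
C:=C_p(\Omega)>R_p(\Omega).
\]
We shall show that $C=C_p(\Omega_j)$ for some $j\in J$.

\smallskip\emph{Step 1: an extremal r.v.\ takes three values.}
This step is a standard Lagrange multiplier argument; cf.\ \cite{skr,ls} for equal masses. By compactness, $C$ is attained at some $X$. Since $C>1$, we have $\E X\ne0$, and we normalize so that $\E X=1$. By (F1), $X$ takes at least three values. Put
\[
g(x):=C|x|^p-|x-1|^p,\qquad F(x):=g'(x)/p=C\phi(x)-\phi(x-1).
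\]
Then $g\in C^2(\R)$, and $X$ minimizes $\E g(Z)$ over all r.v.'s $Z$ on $\Omega$ with mean $1$, the minimum being $0$. Hence $F(X)$ equals a constant $\la$.

With $K:=C^{1/\ga}>1$, the derivative
\[
F'(x)=r\big(C|x|^\ga-|x-1|^\ga\big)
\]
is negative on $\big(-\frac1{K-1},\frac1{K+1}\big)$ and positive outside the closure of this interval. So $X$ takes exactly three values $x_1<x_2<x_3$, and
\[
F'(x_1)>0,\qquad F'(x_2)<0,\qquad F'(x_3)>0.
\]
Since $\E X=1$, we have $x_3>1$. Therefore $\la>F(1)=C>1=F(0)$, which gives $x_2<0$. Put
\[
w_i:=\P(X=x_i),\qquad G(x):=g(x)-p\la x .
\]
The function $G$ strictly increases on $[x_1,x_2]$ and strictly decreases on $[x_2,x_3]$. Also, $X$ minimizes $\E G(Z)$ subject to $\E Z=1$.

\smallskip\emph{Step 2: the event $\{X=x_2\}$ is a single point, and $w_1<w_2$.}
The second-order condition for a minimum is
\begin{equation}\label{eq:second}
\E\big[F'(X)V^2\big]\ge0\quad\text{whenever }\E V=0 .
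\end{equation}
If $\{X=x_2\}$ contained two points, a nonzero centered $V$ supported on them would violate \eqref{eq:second}.

Next, let $S:=\E[1/F'(X)]$ and take $V=1/F'(X)-(S/w_2)\one_{\{X=x_2\}}$. Then \eqref{eq:second} reads $-S+S^2F'(x_2)/w_2\ge0$, and so
\begin{equation}\label{eq:S}
S\le0 .
\end{equation}
The formulas for $F$ and $F'$ give
\begin{equation}\label{eq:id}
\la=C|x_i|^\ga+(x_i-1)F'(x_i)/r,\qquad i=1,2,3 .
\end{equation}
Let $\si_i:=|1-1/x_i|^\ga/C$, so that $F'(x_i)=rC|x_i|^\ga(1-\si_i)$. Then $\si_1<1$, $\si_2>1$ and $\si_3<1$, and \eqref{eq:id} becomes
\[
\frac{r\la}{F'(x_i)}=\frac1{1-\si_i}+(x_i-1).
\]
Multiply by $w_i$ and sum. The terms $w_i(x_i-1)$ add up to $0$, so $\sum_iw_i/(1-\si_i)=r\la S\le0$. It follows that
\begin{equation}\label{eq:w}
\frac{w_1}{1-\si_1}<\frac{w_2}{\si_2-1}.
\end{equation}

Consider now $\psi(v):=F(-v^{1/r})=(1+v^{1/r})^r-Cv$ for $v>0$. Its derivative
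\[
\psi'(v)=(1+v^{-1/r})^\ga-C
\]
is convex. Indeed, $1+v^{-1/r}$ is a sum of log-convex functions, so all its positive powers are log-convex. Since $\psi(|x_2|^r)=\psi(|x_1|^r)=\la$, the average of $\psi'$ over $[\,|x_2|^r,|x_1|^r]$ is $0$. The average of a convex function over an interval is at most the mean of its endpoint values. Hence
\[
0\le\psi'(|x_1|^r)+\psi'(|x_2|^r)=C(\si_1+\si_2-2).
\]
Thus $1-\si_1\le\si_2-1$, and \eqref{eq:w} gives $w_1<w_2$.

\smallskip\emph{Step 3: every point of $\{X=x_3\}$ has mass at least $w_2$.}
Choose $i$ and $k$ so that $\{i,k\}=\{1,3\}$ and $G(x_k)\le G(x_i)$. We claim that no point of $\{X=x_i\}$ has mass $w<w_2$.

Suppose there is such a point. Call it the light point, and call $\{X=x_2\}$ the heavy point. Move the value of $X$ at the light point from $x_i$ towards $x_k$. At the same time move the value at the heavy point from $x_2$ towards $x_i$, keeping the mean equal to $1$. Stop as soon as one of the two values reaches its target.

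If the light point has reached $x_k$, then $G$ has not increased there, and it has strictly decreased at the heavy point. If the heavy point has reached $x_i$, then, since $G\le G(x_2)$ on $[x_1,x_3]$, the change in $\E G$ is at most
\[
(w_2-w)\big(G(x_i)-G(x_2)\big)<0 .
\]
Both cases contradict minimality, which proves the claim.

By Step 2, all points of $\{X=x_1\}$ have mass less than $w_2$. So $i=3$, as required. If $\{X=x_3\}$ has $j-1$ points, we conclude that $j\ge2$ and
\begin{equation}\label{eq:masses}
w_3=\pi_1+\dots+\pi_{j-1},\qquad w_2=\pi_j,\qquad w_1=\tau_j\in(0,\pi_j).
\end{equation}

\smallskip\emph{Step 4: $w_2>\frac1{20}$.}
Write $a:=-x_2>0$ and $c:=x_3>1$. We first show that
\begin{equation}\label{eq:ac}
c<a<\tfrac{15}4\,c .
\end{equation}
Let $k_i:=\la-C|x_i|^\ga$. By \eqref{eq:id}, $k_i=(x_i-1)F'(x_i)/r$, so $k_2>0$ and $k_3>0$. Dropping the positive term $w_1/F'(x_1)$ from \eqref{eq:S}, we get
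\[
w_3(c-1)/k_3<w_2(a+1)/k_2 .
\]
On the other hand, $\E X=1$ implies $w_3(c-1)>w_2(a+1)$. Hence $k_3>k_2$, that is, $c<a$.

For the upper bound, put $\delta_i:=\la/(C|x_i|^\ga)$, so that $1<\delta_2<\delta_3$. From $\la=F(c)=F(-a)$ and Bernoulli's inequality,
\[
\delta_3=c-\frac cC\Big(1-\frac1c\Big)^r\le c-\frac{c-r}C,
\qquad
\delta_2=\frac aC\Big(1+\frac1a\Big)^r-a\ge\frac{a+r}C-a .
\]
The inequality $\si_2>1$ means that
\begin{equation}\label{eq:C}
C<(1+1/a)^\ga ,
\end{equation}
so $1-1/C\le\ln C<\ga/a$. Therefore
\[
\ga\ln\frac ac=\ln\frac{\delta_3}{\delta_2}\le\delta_3-\delta_2\le(a+c)\Big(1-\frac1C\Big)<\ga\Big(1+\frac ca\Big).
\]
Since $\ln\frac{15}4>1.32>1+\frac4{15}$, this proves \eqref{eq:ac}.

Suppose now that $w_2\le\frac1{20}$. By Step 2 and \eqref{eq:ac},
\[
\kappa:=\frac{w_2}{w_2+w_3}=\frac{w_2}{1-w_1}<\frac1{19},
\qquad
\ep:=\kappa\Big(1+\frac ac\Big)<\frac14 .
\]
Let $\theta:=1-\ep$. Replace both values $-a$ and $c$ of $X$ by their weighted mean $c-\kappa(a+c)=\theta c$. This preserves $\E X$, and $\theta c>1$ because $x_1<1$. By minimality,
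\[
g(c)-g(\theta c)\le\kappa\big(g(c)-g(-a)\big).
\]
The identity $g(x)=(x-1)F(x)+C\phi(x)$ and the inequalities $k_2,k_3>0$ give
\[
g(c)-g(-a)=\la(a+c)+C(a^r+c^r)<2\la(a+c).
\]
Hence $g(c)-g(\theta c)<2\ep cF(c)$. Divide by $c^p$ and put $s:=1-1/c\in(\ep,1)$. The result is
\begin{equation}\label{eq:T}
C\,T(1)<T(s),\quad\text{where}\quad T(t):=t^p-(t-\ep)^p-2\ep t^r\quad(\ep\le t\le1).
\end{equation}

We show that \eqref{eq:T} is impossible. We have $T(\ep)=-\ep^p<0$ and
\[
T'(t)=rt^\ga\Big(p\int_0^\ep(1-v/t)^\ga\,dv-2\ep\Big).
\]
The expression in parentheses increases in $t$, so $T(s)\le\max\{T(\ep),T(1)\}$. Since $C>1$, \eqref{eq:T} forces $T(1)<0$. For $p\ge3$ one has $T(1)\ge1-\theta^3-2\ep=\ep(1-3\ep+\ep^2)>0$. Hence $0<\ga<1$.

The function $t^\ga$ is then concave, and so for $t>\ep$
\[
T''(t)=r\big[p\big(t^\ga-(t-\ep)^\ga\big)-2\ga\ep t^{\ga-1}\big]\ge r(p-2)\ga\ep t^{\ga-1}>0 .
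\]
Also, by \eqref{eq:C} and \eqref{eq:ac}, $C<1+\ga/c=1+\ga(1-s)$. Consequently, the convex function
\[
t\mapsto T(t)-\big(1+\ga(1-t)\big)T(1)
\]
vanishes at $t=1$ and, by \eqref{eq:T} and $T(1)<0$, is positive at $t=s$. It is therefore positive at $t=\ep$, which means that $\ep^p<(1+\ga\theta)|T(1)|$. Since $\theta^\ga\le1-\ga\ep$,
\[
|T(1)|=\ep^2-\theta^2(1-\theta^\ga)\le\ep^2\big(1-\ga\theta^2/\ep\big).
\]
It follows that $\ep^\ga<\exp(\ga\theta-\ga\theta^2/\ep)$, that is,
\[
\ln\ep+\frac1\ep-3+2\ep<0 .
\]
But the left side decreases on $(0,\frac12)$ and equals $\frac32-\ln4>0$ at $\ep=\frac14$. This contradiction shows that $w_2>\frac1{20}$.

In view of \eqref{eq:masses}, we now have $j\in J$, and $X$ may be regarded as a r.v.\ on $\Omega_j$. So $C=C_p(\Omega_j)$.

\smallskip\emph{Step 5: general spaces.}
The inequality $\ge$ in \eqref{eq:main} holds because each $\Omega_j$ is given by a partition of $\Omega$. For the reverse inequality it suffices, by density, to consider a simple r.v.\ $X$.

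The complement of the atoms of mass greater than $\frac1{20}$ can be divided into finitely many events of mass at most $\frac1{20}$. So, up to null sets, $X$ is constant on the cells of a finite partition in which each atom of mass greater than $\frac1{20}$ is a cell and every other cell has mass at most $\frac1{20}$. The finite space $\Omega'$ formed by the cells has the same set $J$ and the same spaces $\Omega_j$ as $\Omega$, and $R_p(\Omega')\le R_p(\Omega)$. Steps 1--4, applied to $\Omega'$, now give \eqref{eq:main}.

Finally, each $j\in J$ satisfies $\tau_{j-1}>2\tau_j$ and $\tau_{j-1}>\frac1{20}$. If $J$ had five or more elements, its least element $j$ would satisfy $\tau_{j-1}>\frac{16}{20}$. Then $\pi_1\ge\pi_j>\tau_{j-1}/2>\frac25$, contrary to $\pi_1+\tau_{j-1}\le1$.

\medskip\noindent\textbf{(ii)}\quad
Let $b=\frac12-\delta$ with $\delta>0$ small, and let now $C:=R(p,b)>1$. The two-valued extremal r.v.\ in (F1), normalized to have mean $1$, takes the value $c:=\xi_b/(\xi_b-b)$ with probability $1-b$. Define $g$, $F$ and $G$ as above, with $\la:=F(c)$.

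As $\delta\downarrow0$, we have $\xi_b-b\sim(1-1/r)\delta$. Also $C-1=O(\delta^2)$, since $R(p,\cdot)$ is smooth near $\frac12$ and symmetric about it. Hence $c$ is of order $1/\delta$, $\la=O(\delta^{-\ga})$, and $G(c)=O(\delta^{-r})$. For $N:=\delta^{-3/2}$,
\[
G(-N)\le(C-1)N^p-pN^r+p\la N=-(p+o(1))N^r .
\]
We can therefore fix $b\in(b_p,\frac12)$ such that $G(-N)<G(c)$.

Transfer a small mass $w$ from the value $c$ to the value $-N$, and shift the value $c$ by $O(w)$ to restore the mean. We get a r.v.\ $Z$ with mean $1$ on the space $\Omega$ with masses $1-b-w$, $b$ and $w$. Since $\E g(Z)=0$ when $w=0$, and $G'(c)=0$,
\begin{equation}\label{eq:transfer}
\E g(Z)=w\big(G(-N)-G(c)\big)+O(w^2)<0
\end{equation}
for small $w>0$. Thus $C_p(\Omega)>R(p,b)$. By (F2), for small $w$,
\[
R_p(\Omega)=\max\{R(p,w),R(p,b),R(p,b+w)\}=R(p,b).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:n}]\

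\noindent\textbf{(i)}\quad
For the uniform distribution on $n$ points, each $\tau_j$ is a multiple of $1/n$, so $J$ is empty. Apply \eqref{eq:two} and (F2).

\noindent\textbf{(ii)}\quad
Let $C$ be the best constant. It is the supremum of $C_p(\Omega)$ over finite spaces all of whose masses are at least $\beta$, and it is attained, by compactness. By (F1) and (F2),
\[
C\ge\max_{\beta\le b\le1/2}R(p,b)=R\big(p,\max\{\beta,b_p\}\big).
\]
Suppose the inequality is strict. By duality we may assume that $p>2$. Steps 1 and 2 above then give an extremal r.v.\ with three values and $\beta\le w_1<w_2$. Transfer a small mass $w$ from $x_2$ to $x_1$, and shift $x_3$ to restore the mean. All masses remain at least $\beta$. As in \eqref{eq:transfer}, the new r.v.\ $Z$ satisfies $\E g(Z)=w\big(G(x_1)-G(x_2)\big)+O(w^2)<0$. This contradicts the definition of $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:matrix}]
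We use three known results.
\begin{enumerate}[(a)]
\item (Hein\"avaara \cite{hei}.) For any complex $d\times d$ matrices $A$ and $M$, there is a positive measure $\mu$ on $\R^2$ such that $\|sA+tM\|_p^p=\int|sx+tm|^p\,d\mu(x,m)$ for all real $s$ and $t$.
\item (The equality case of the Clarkson--McCarthy inequality \cite{mcc,yea}.) If $p\ne2$ and $\|A+B\|_p^p+\|A-B\|_p^p=2\|A\|_p^p+2\|B\|_p^p$, then $A^*B=AB^*=0$.
\item (Kumar and Meka \cite[Section~3]{km}.) Let $A$ and $B$ be Hermitian, with eigenvalues $(\alpha_i)$ and $(\beta_j)$ and corresponding orthonormal eigenbases $(u_i)$ and $(v_j)$. If $f\in C^2(\R)$ and $f''$ is convex, then $\tr f(A+B)\le\sum_{i,j}|u_i^*v_j|^2f(\alpha_i+\beta_j)$.
\end{enumerate}

We begin with a scalar inequality. Let $f$ be as in Section~\ref{intro}, with $c_f<\infty$. Fix $m\in\R$ and put $\chi(y):=c_ff(y+m)-f(y)$. By \eqref{eq:cf}, $\chi(-a)/(-a)\le\chi(b)/b$ for all $a,b>0$. Choose a number $\ell(m)$ between the supremum of the left side and the infimum of the right side. Since also $\chi(0)\ge0$, we obtain
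\begin{equation}\label{eq:point}
f(x-m)\le c_ff(x)-\ell(m)(x-m)\quad\text{for all }x\in\R .
\end{equation}
For $f=|\cdot|^p$ put $\ell:=\ell(1)$. By homogeneity, and because $C_p\ge1$,
\[
D(x,m):=C_p|x|^p-|x-m|^p-\ell\,\phi(m)(x-m)\ge0\quad\text{for all }x,m\in\R .
\]

\noindent\textbf{(i)}\quad
The function $\frac1p\|\cdot\|_p^p$ is differentiable. Its derivative at $M$ is a real-linear functional, which we denote by $L_M$. Take $\mu$ as in (a). The coordinate functions belong to $L^p(\mu)$, so $\|M+t(A-M)\|_p^p$ can be differentiated at $t=0$ under the integral sign. This gives $L_M(A-M)=\int\phi(m)(x-m)\,d\mu$. Hence, for all matrices $A$ and $M$,
\begin{equation}\label{eq:tangent}
C_p\|A\|_p^p-\|A-M\|_p^p-\ell\,L_M(A-M)=\int D\,d\mu\ge0 .
\end{equation}
Take $A=X$ and $M=\E X$. Since $\E L_M(X-M)=0$, inequality \eqref{eq:matrix} follows.

\noindent\textbf{(ii)}\quad
Write $b:=b_p$ and $\xi:=\xi_b$, and note that $\xi\ne b$. By (F2), exactly one law with mean $1$ and a finite $p$th moment gives equality in \eqref{eq:p}. Its values are
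\[
z_1:=\frac\xi{\xi-b}\qquad\text{and}\qquad z_2:=\frac{\xi-1}{\xi-b}.
\]
The nonnegative function $D(\cdot,1)$ has integral $0$ under this law, so it vanishes at $z_1$ and $z_2$. It has no other zero. Indeed, $D(1,1)>0$, and a further zero, paired with whichever of $z_1,z_2$ lies on the other side of $1$, would support a second extremal law with mean $1$. Also $D(x,0)=(C_p-1)|x|^p$. Thus the zero set of $D$ is the union of the lines $x=z_1m$ and $x=z_2m$.

Suppose that equality holds in \eqref{eq:matrix}, and let $M=\E X$. Almost surely, the left side of \eqref{eq:tangent} vanishes for $A=X$, and then $\mu$ is concentrated on those two lines. Put
\[
M_1:=\frac{X-z_2M}{z_1-z_2},\qquad M_2:=\frac{z_1M-X}{z_1-z_2},
\]
so that $M=M_1+M_2$. The functions $x-z_2m$ and $z_1m-x$ have product $0$ almost everywhere with respect to $\mu$. By (a), $\|M_1\pm M_2\|_p^p=\|M_1\|_p^p+\|M_2\|_p^p$. By (b), $M_1^*M_2=M_1M_2^*=0$.

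Let $Q$ be the orthogonal projection onto the range of $M_2$. Then $QM=M_2$, and $Q$ commutes with $MM^*=M_1M_1^*+M_2M_2^*$. Moreover, $(\E Q)M=\E M_2=bM$. With $B:=M/(\xi-b)$ we get $X=z_1M-(z_1-z_2)QM=(\xi I-Q)B$, as required.

Conversely, let $X$ have the stated form. Then $X-\E X=(bI-Q)B$. Since $\E Q$ acts as $bI$ on the range of $B$, for every $t\in[0,1]$ we have
\[
\E\|(tI-Q)B\|_p^p=\E\tr\big(|tI-Q|^p(BB^*)^{p/2}\big)
=\big((1-b)t^p+b(1-t)^p\big)\|B\|_p^p .
\]
Taking $t=b$ and $t=\xi$ and using (F1), we get equality in \eqref{eq:matrix}.

\noindent\textbf{(iii)}\quad
We may assume that $c_f<\infty$. Let $X$ and $M=\E X$ have eigenvalues $(x_i)$ and $(m_j)$, with orthonormal eigenbases $(u_i)$ and $(v_j)$. The matrix $W_{ij}:=|u_i^*v_j|^2$ is doubly stochastic. By (c) and \eqref{eq:point},
\[
\tr f(X-M)\le\sum_{i,j}W_{ij}f(x_i-m_j)\le c_f\tr f(X)-\tr\big(\ell(M)(X-M)\big).
\]
The last trace has mean $0$, which proves (iii).

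Random multiples of $I$ show that the constants in (i) and (iii) cannot be lowered.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:off}]
Let $M=\Pi A$. For every real $t$ we have $\Pi\big(M+t(A-M)\big)=M$, and so $\|M+t(A-M)\|_p\ge\|M\|_p$. Hence $L_M(A-M)=0$, and the first assertion follows from \eqref{eq:tangent}. It applies to $\Pi=\diag$, which is an average of unitary conjugations.

A circulant $m\times m$ matrix is normal, and its eigenvalues can be prescribed arbitrarily. Its diagonal part is the mean of the eigenvalues times $I$. Bordering such matrices with zeros and using (F1), we get $O_{p,d}\ge R(p,k/m)\ge1$ for $1\le k<m\le d$. The terms with $k=m$ equal $1$. Finally, $R(p,\cdot)$ is smooth on $(0,1)$ and attains its maximum $C_p$ there, so $\max_kR(p,k/d)=C_p-O(d^{-2})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conc}]
We follow the martingale argument of \cite{pin}, assuming as we may that the right side is finite. Let $\E_i$ denote the expectation given $X_1,\dots,X_i$, and put $\Delta_i:=\E_iY-\E_{i-1}Y$. For $z\in\{x_i,y_i\}$, let $Y_{i,z}$ be obtained from $Y$ by replacing $X_i$ with $z$, and put $\eta:=\E_i(Y-Y_{i,z})$. Then $|\eta|\le\rho_i(X_i,z)$ and, by independence, $\Delta_i=\eta-\E_{i-1}\eta$.

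For fixed $X_1,\dots,X_{i-1}$, the r.v.\ $\eta$ is a function on $\X_i$. Therefore
\[
\E_{i-1}|\Delta_i|^p\le C_p(\X_i)\E\rho_i(X_i,x_i)^p,
\qquad
\E_{i-1}\Delta_i^2\le\E\rho_i(X_i,y_i)^2 .
\]
It remains to apply \eqref{eq:ros}.
\end{proof}

\end{document}
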